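# A Sharp Threshold for Spiked Eigenvectors of Sparse Random Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Consider a network on $n$ vertices with independent edges and maximal expected degree $d\to\infty$, whose low-rank mean matrix has an eigenpair $(\theta,v)$ with $\theta^2>d$. We determine when the adjacency matrix has an eigenvector correlated with $v$. The answer is governed by the expected number of vertices of degree at least $d+\theta^2$. If this number is below $n^{1/2-c}$, exactly one such eigenvector exists and its squared overlap with $v$ is asymptotically $1-d/\theta^2$, even when polynomially many noise eigenvalues lie beyond it. If the number is above $n^{1/2+c}$, every eigenvector is asymptotically orthogonal to $v$. For $d\ll\log n$, the transition occurs where the spike equals $1/\sqrt2$ times the operator norm of the noise. For diverging spikes, we also prove asymptotic normality of the eigenvalue and of linear contrasts of the eigenvector throughout the first phase. The proofs rest on upper and lower bounds for the probability that a vertex of high degree resonates with the spike, at spectral scales down to $n^{-1/2+c}$.

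## 1 Introduction

Much of network analysis starts from an eigenvector of the adjacency matrix. Clustering, embedding and centrality all treat it as a noisy copy of an eigenvector of the mean matrix, and tests and confidence intervals rest on its limiting distribution. Real networks are sparse, so it matters how far into the sparse regime this practice can be justified.

Write the adjacency matrix as $A=H+W$, with $H$ of low rank. Let $(\theta,v)$ be an eigenpair of $H$ and let $d$ be the maximal expected degree. Fan, Fan, Han and Lv (2022) obtained expansions and central limit theorems for the corresponding eigenpair of $A$. They assume $|\theta|\ge C\sqrt d\log n$, which forces $d\gtrsim\log^2n$. Entrywise bounds are available for $d\gtrsim\log n$ (Abbe et al., 2020). When the degrees concentrate, the transition of Baik, Ben Arous and Péché (2005) takes place at $\theta^2=d$. Above it there is an outlier near $\theta+d/\theta$ whose eigenvector has squared overlap $1-d/\theta^2$ with $v$ (Benaych-Georges and Nadakuditi, 2011; Stephan and Massoulié, 2022). In all of these results the spiked eigenvalue is separated from the spectrum of $W$.

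For $d\lesssim\log n$ this separation can fail. A vertex of large degree $k$ creates noise eigenvalues near $\pm k/\sqrt{k-d}$, and these can overtake the spike (Krivelevich and Sudakov, 2003; Benaych-Georges, Bordenave and Knowles, 2019; Alt, Ducatez and Knowles, 2021a; Tikhomirov and Youssef, 2021). The leading eigenvectors then concentrate around such vertices. This has motivated trimming (Feige and Ofek, 2005) and non-backtracking methods (Krzakala et al., 2013). However, the failure of the leading eigenvectors leaves a basic question open. Has the informative eigenvector disappeared, or has it only been overtaken?

We show that each alternative occurs and we locate the boundary between them. The vertices whose eigenvalues fall near $\theta+d/\theta$ are those of degree about $d+\theta^2$. Suppose there are $n^{1-\gamma+o(1)}$ of them. The spike is overtaken once $\gamma<1$, but its eigenvector survives intact as long as $\gamma>1/2$. For diverging spikes the Gaussian limit laws survive with it. For $\gamma<1/2$, no eigenvector anywhere in the spectrum is correlated with $v$. Thus $\gamma=1/2$ is the limit of any asymptotic theory of individual spiked eigenvectors in this model.

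Section 2 sets up the model and Section 3 states the results. Section 4 works out examples, Section 5 states the technical lemmas, and Section 6 lists open questions. The theorems are proved in Appendix A and the lemmas in Appendix B.

## 2 Model setting and theoretical setup

### 2.1 Model setting

Let $H=(h_{xy})$ be a deterministic symmetric $n\times n$ matrix with entries in $[0,1]$ and rank at most a fixed $K$. Let $A$ be symmetric with zero diagonal and independent entries $A_{xy}\sim\mathrm{Bernoulli}(h_{xy})$ for $x<y$. Put
$$W=A-H,\qquad d_x=\sum_yh_{xy},\qquad d=\max_xd_x .$$
Fix an eigenvalue $\theta$ of $H$ with unit eigenvector $v$. The *spectral measure* $\nu$ of $A$ at $v$ gives each eigenvalue of $A$ a mass equal to the squared norm of the projection of $v$ onto its eigenspace.

### 2.2 Theoretical setup

Let $I_a(k)=k\log(k/a)-k+a$ be the Poisson rate function. Define
$$E_0=\theta+\frac d\theta,\qquad D=d+\theta^2,\qquad N=\exp I_d(D), \tag{1}$$
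$$q=\lim\frac d{\theta^2},\qquad \gamma=\lim\frac{\log N}{\log n}\in[0,\infty]. \tag{2}$$
We assume that the two limits exist, as they always do along subsequences. To exponential order, $1/N$ is the probability that a vertex has degree at least $D$.

The letters $c,C$ denote positive constants that may depend on all fixed parameters. "With high probability" (w.h.p.) means with probability tending to one. We write $\|\cdot\|$ for the Euclidean and operator norms and $\|\cdot\|_F$ for the Frobenius norm. For $S\subset[n]$, $Q_S$ is the coordinate projection and $M_S=Q_SMQ_S$. The symbol $\mathbb E_x$ denotes expectation over the edges at $x$, with all other edges held fixed.

## 3 Existence and asymptotic distributions of spiked eigenvectors

### 3.1 Technical conditions

Fix a constant $c_0\in(0,1)$.

**Condition 1.** $d\to\infty$, $d=o(n)$, and $c_0d/n\le h_{xy}\le d/(c_0n)$ for all $x,y$.

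**Condition 2.** $\theta^2\ge(1+c_0)d$ and $\|v\|_\infty\le1/(c_0\sqrt n)$. The eigenvalue $\theta$ is simple, and the other eigenvalues of $H$ are at distance at least $c_0|\theta|$ from it.

**Condition 3.** $\max_x(d-d_x)=o(\theta^2)$.

Condition 1 lets $d$ grow arbitrarily slowly. Condition 2 places the spike above the classical transition. Condition 3 is automatic for diverging spikes, that is, when $q=0$. When $q>0$ it asks for asymptotically equal expected degrees.

### 3.2 The threshold

**Theorem 1 (survival).** *Assume Conditions 1–3 and $\gamma>1/2$. W.h.p., $A$ has a simple eigenvalue $\lambda$ with unit eigenvector $\hat v$ such that, in probability,*
$$\lambda/E_0\to1,\qquad (v^T\hat v)^2\to1-q,\qquad \max_{\mu\ne\lambda}\nu(\{\mu\})\to0 .$$

**Theorem 2 (dissolution).** *Assume Conditions 1–3 and $\gamma<1/2$. For every fixed $\delta>0$,*
$$\sup\{\nu(J):J\text{ an interval of length at most }N^{-1-\delta}\}\to0$$
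*in probability. In particular, the supremum of $|v^T\hat v|$ over all unit eigenvectors $\hat v$ of $A$ tends to zero in probability.*

The transition is discontinuous. The best squared overlap drops from $1-q$ to $0$ as $\gamma$ crosses $1/2$.

### 3.3 Asymptotic distributions

**Theorem 3.** *Assume Conditions 1–3, $\gamma>1/2$ and $q=0$. Let $u\perp v$ be a deterministic unit vector with $Hu=\theta'u$, where $\theta'=O(|\theta|)$ may be zero. Suppose that $u$ and all unit vectors in the range of $H$ have maximum norm $O(n^{-1/2})$. Then there are deterministic $t_n=(1+o(1))\theta$ and $r_n=o(1)$ such that the eigenpair of Theorem 1 satisfies*
$$\lambda-t_n=v^TWv+o_P\big(\sqrt{d/n}\big),\qquad (\theta-\theta')\Big(\frac{u^T\hat v}{v^T\hat v}-r_n\Big)=u^TWv+o_P\big(\sqrt{d/n}\big).$$
*The standard deviations of $v^TWv$ and $u^TWv$ are of order $\sqrt{d/n}$. After division by them, the two left-hand sides converge in distribution to $N(0,1)$.*

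### 3.4 Proofs architecture

Call a vertex a *hub* if its degree exceeds a level slightly below $D$. Deleting the hubs restores an isolated outlier. Each hub couples to this outlier with strength about $n^{-1/2}$, and the hub eigenvalues near $E_0$ should have spacing about $N/n$. The two scales meet at $N=n^{1/2}$.

The difficulty is to prove that the hub eigenvalues are really spread out on such fine scales. The edges are discrete, and a local tree approximation is far too coarse. We first show that the empirical law of the diagonal Green function satisfies the tree recursion up to frequencies $n^{1/2-\delta}$. Möbius phases are preserved by this recursion, so Fourier decay at one moderate frequency passes to all higher ones in that range.

For Theorem 1, the decay excludes resonances. For Theorem 2, we combine it with exponential tilting to produce resonances. If $\nu$ had a large atom, these resonances would contradict the fact that $\nu$ has total mass one. Theorem 3 follows by comparing $A$ with the trimmed matrix at a precision finer than $n^{-1/2}$.

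### 3.5 Comparisons with the literature

Fan et al. (2022) allow more general noise and arbitrary weight vectors. They also give more explicit centerings and treat $v^T\hat v$ itself. Theorem 3 is narrower in these respects, but it replaces their condition on the signal strength by the sharp one. Theorem 2 shows that divergence of $\theta^2/d$ alone does not suffice.

The closest work is by Alt, Ducatez and Knowles (2021b, 2023, 2024), on the noise eigenvectors of Erdős–Rényi graphs. Their 2024 paper proves localization of the top $n^\mu$ nontrivial eigenvectors for $\mu<1/24$. It deletes hubs and compares their couplings with their spacings, using a recursive anticoncentration argument. Our proof of Theorem 1 follows that strategy, with a different anticoncentration estimate that reaches the scale $n^{-1/2+\delta}$. The exponent $1/2$ appears heuristically, for couplings between two hubs, in that paper and in Tarzia (2022).

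Alt et al. (2023, Remark 1.4) follow the Perron eigenvalue as it enters the spectral edge, which corresponds to $\gamma=1$. They note, omitting details, that its eigenvector stays flat. Theorem 1 proves this for all $\gamma>1/2$, and Theorem 2 shows that it cannot extend to $\gamma<1/2$.

The tree recursion goes back to Abou-Chacra, Anderson and Thouless (1973). The use of rare resonances to destroy eigenvectors is in the spirit of Aizenman and Warzel (2013). Lemma 4 adapts the exchangeable-pair method of Chatterjee (2007).

## 4 Statistical applications

### 4.1 Eigenvector centrality

For $G(n,d/n)$ we have $\theta=d$, and $v$ is the flat vector. If $d=b\sqrt{\log n/\log\log n}$, then $\gamma=b^2/2$. By Krivelevich and Sudakov (2003), the largest eigenvalue comes from a hub when $b<\sqrt2$. Nevertheless an asymptotically flat eigenvector exists for all $b>1$. For $b<1$, and for all smaller $d\to\infty$, every eigenvector is asymptotically orthogonal to the flat vector.

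### 4.2 Two communities at logarithmic degree

Take two equal communities with edge probabilities $(d\pm\theta)/n$, where $d=b\log n$ and $\theta^2=rd$ with $r>1$. Then
$$\gamma=b\,[(1+r)\log(1+r)-r].$$
If $b\ge1/(4\log2-2)\approx1.29$, an informative eigenvector exists for every $r>1$. This constant is half of the value $2.59$ below which Erdős–Rényi noise develops outliers. For smaller $b$, there is an interval of values $r>1$ on which no adjacency eigenvector is correlated with the communities.

### 4.3 Sublogarithmic degree

For $d\ll\log n$, the noise satisfies $\|W\|^2\sim\log n/\log(\log n/d)$ (Benaych-Georges et al., 2019). Then (1) gives $\gamma=\lim\theta^2/\|W\|^2$. The spiked eigenvector therefore exists down to $|\theta|=\|W\|/\sqrt2$ and no further.

## 5 The Green function at fine scales

From now on $\theta>0$. For $\theta<0$, apply the same arguments to $-A$; the sign of the edge weights plays no role in them. Since $d\le\theta^2\le d^2$,
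$$cD\le\log N\le D\log(2d). \tag{3}$$

Let $U_s=\{x:\deg x>d+s\theta^2\}$ for $s\in(0,1]$. The function $I_1(1+t)/t^2$ is decreasing, so Bennett's inequality gives
$$\mathbb P(\deg x\ge d+s\theta^2)\le N^{-s^2}. \tag{4}$$
Fix a small $\epsilon\in(0,1/4)$ and put $D_0=d+(1-\epsilon)\theta^2$. The *hubs* are the vertices of $V=U_{1-\epsilon}$. The *trimmed* matrices are $A^\circ=A_{V^c}$ and $W^\circ=W_{V^c}$.

**Lemma 1.** *Fix $s\in(0,1]$ and $L>0$.*

*(a) With probability $1-O(n^{-L})$, $\|W_{U_s^c}\|\le(2+o(1))\sqrt{d+s\theta^2}$.*

*(b) If $\gamma<\infty$, then $|U_s|\le nN^{-c}$ with probability $1-O(N^{-L})$.*

*(c) If $\gamma<\infty$, there is a random set $Z$ with $\mathbb E|Z|=O(nN^{-L})$ and the following properties. Every vertex outside $Z$ has degree at most $D^2$ and has $O(1)$ neighbors in $V$. With probability $1-O(N^{-L})$, $\|W_{(V\cup Z)^c}\|\le(1-c)E_0$.*

We record two consequences. First, $E_0^2-4d\ge c\theta^2$, so we can fix a small $s_0$ for which $U=U_{s_0}$ satisfies $\|W_{U^c}\|\le(1-c_1)E_0$. By interlacing, if $\gamma<\infty$ then w.h.p.
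$$A\text{ and }A^\circ\text{ have at most }nN^{-c}\text{ eigenvalues of modulus above }(1-c_1)E_0. \tag{5}$$
These constants do not depend on $\epsilon$. Second, if $\gamma>1/2$, then with probability $1-O(n^{-L})$ for every $L$,
$$\|W^\circ\|\le(1-c)E_0,\qquad\max_x\deg x\le D^2. \tag{6}$$
Indeed, with this probability $Z$ is empty when $\gamma<\infty$, and $U$ is empty when $\gamma=\infty$.

**Lemma 2.** *Let $\sigma_q$ be the semicircle law of variance $q$, with $\sigma_0=\delta_0$. For every deterministic unit vector $u$, the spectral measure of $W/\theta$ at $u$ converges weakly in probability to $\sigma_q$. If $\gamma>1/2$, the same holds for $W^\circ/\theta$, and $\|Q_Vu\|\to0$ in probability.*

We write $\mathfrak m(\zeta)=\int(\zeta-x)^{-1}d\sigma_q(x)$. It satisfies $\zeta=\mathfrak m^{-1}+q\mathfrak m$ and $\mathfrak m(1+q)=1$.

For the rest of this section assume $\gamma<\infty$, so that $d=O(\log n)$. Put $\Lambda=\exp(D/\log^2d)$. We use repeatedly that
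$$d^{\,CDd^{-1/10}}=\Lambda^{o(1)},\qquad\Lambda=N^{o(1)}=n^{o(1)}.$$

Let $X$ be $A$ or $A^\circ$, and let $G=G(z)=(z-X)^{-1}$. Fix a small constant $\delta>0$ and a deterministic sequence $w\to0$. Call $z=E+i\eta$ *admissible* if
$$|E-E_0|\le w\theta,\qquad\max(n^{-1/2+\delta},N^{-2})\le\eta\le N^{-\delta},\qquad\|G(z)\|_F^2\le n\Lambda^2 .$$

Put $p=\lceil n^{\delta/2}\rceil$. Call $G'=(z-X')^{-1}$ *nearby* if $X'$ is real symmetric and $X'-X$ has rank $O(p^2)$. Then $G'-G$ has rank $O(p^2)$ and norm at most $2/\eta$. For admissible $z$ this gives
$$\|G'\|_F^2\le Cn\Lambda^2,\qquad\frac1n\sum_y|G'_{yy}-G_{yy}|+\frac1{n^2}\sum_{y,y'}|G'_{yy'}|\le n^{-\delta+o(1)}\eta. \tag{7}$$

**Lemma 3.** *Fix $\kappa'>0$. W.h.p. the following hold for all admissible $z$, with $c$ independent of $\epsilon$.*

*(a) All but $nN^{-c}$ vertices satisfy $|\theta G_{yy}-1|\le\kappa'$.*

*(b) If $X=A$, then $\sum_{y\notin\mathcal B}|\operatorname{Im}G_{yy}|\le Cn\eta$ for some set $\mathcal B$ with $|\mathcal B|\le nN^{-c}$.*

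A *move* changes the edges at one vertex whose degree is at most $2p$ both before and after the change.

**Lemma 4.** *Let $Y=\sum_xY_x$, where the $Y_x\in[0,C]$ are functions of the graph. Suppose a move changes $Y$ by at most $\ell$. Let $Y^*$ be the maximum of $\sum_x\mathbb E_xY_x$ over the graphs within $p$ moves of $A$. With probability at least $1-\exp(-n^c)$,*
$$Y\le(1+p^{-1/2})(Y^*+1+p\ell).$$

Fix $\kappa\in(0,1/100]$ with $q(\kappa+2\kappa^2)<\kappa/(1+\kappa)$. Let $g_y$ be the point of $\mathcal J=[1-\kappa,1+\kappa]$ closest to $\theta\operatorname{Re}G_{yy}$. Let $\pi_x$ be the probability vector $(h_{xy}/d_x)_y$. Put $\tau=\theta E=(1+o(1))D$ and $k_0=Dd^{-1/3}$.

**Lemma 5.** *Fix an integer $m\ge1$. W.h.p. the following hold for all admissible $z$, with $C=C(m)$.*

*(a) $\big|\sum_y\pi_{xy}e^{itg_y}\big|\le d^{-m}$ for all $x$ and all $d^C\le|t|\le2/\eta$.*

*(b) Let $\mathcal A\subset[n]$ omit at most $n/\log d$ vertices, and let $r\in[k_0,3k_0]$. There are $k\le4k_0$ sets $\mathcal A_1,\dots,\mathcal A_k\subset\mathcal A$, each of size at least $nd^{-C}$, such that $|\sum_ig_{y_i}-r|\le d^{-m}$ whenever $y_i\in\mathcal A_i$ for all $i$.*

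**Lemma 6.** *W.h.p. the following holds for all admissible $z$. Let $M$ be real symmetric with $\|M\|_F^2\le n^{1+o(1)}$, and suppose $|M_{yy}-g_y|\le N^{-c}\eta$ for all but $nN^{-c}$ vertices. Let $D/2\le k\le D^2$, draw $y_1,\dots,y_k$ independently from $\pi_x$, and put $a=\sum_ie_{y_i}$. Then for all $r\in\mathbb R$ and $\rho\ge\eta$,*
$$\mathbb P\big(|a^TMa-r|\le\rho,\ \|Ma\|\le n^{\delta/2}\rho/\eta\ \big|\ y_1,y_2\big)\le d^C\rho .$$

## 6 Discussions

Several questions remain open. We do not treat the critical case $\gamma=1/2$, where we expect a random limiting overlap in a suitable window. Theorem 2 shows that the spike spreads over a width of at least $N^{-1-o(1)}$. We expect this order to be exact, but we prove no matching upper bound.

At bounded degree, finite subgraphs create large eigenspaces, so the statement itself would have to change. Finally, Theorem 3 is limited to $q=0$, and its centerings depend on $H$. Estimating them would turn it into an inference procedure.

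## Appendix A. Proofs of main results

We use two standard facts. If $a$ is row $x$ of $X$ and $G'$ is the Green function after the edges at $x$ are deleted, then
$$G_{xx}=\frac1{z-a^TG'a},\qquad(Gv)_x=G_{xx}(v_x+a^TG'v),\qquad\operatorname{Im}(z-a^TG'a)=\eta(1+\|G'a\|^2). \tag{8}$$
Away from row and column $x$, we have $G'=G-Ge_xe_x^TG/G_{xx}$. Also, by interlacing of singular values,
$$\|P\|_F^2\le\|P_1\|_F^2+\operatorname{rank}(P-P_1)\,\|P\|^2. \tag{9}$$

### A.1 The limiting spectral measure and the trimmed outlier

Write $H=\Phi\Theta\Phi^T$, where $\Theta$ is diagonal and $\Phi$ has boundedly many orthonormal columns, the first being $v$. For nonreal $\zeta$, Lemma 2, polarization and the Woodbury identity give
$$\Phi^T(\zeta-A/\theta)^{-1}\Phi=\big(\mathfrak m(\zeta)^{-1}I-\Theta/\theta+o_P(1)\big)^{-1}.$$
Since $|\operatorname{Im}\mathfrak m^{-1}|\ge|\operatorname{Im}\zeta|$, the first diagonal entry converges to $(\mathfrak m^{-1}-1)^{-1}$. Hence:

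**(S)** After rescaling by $\theta$, the measure $\nu$ converges weakly in probability to a law whose only atom is at $1+q$ and has mass $1-q$.

Now let $\gamma>1/2$, and set
$$R^\circ(t)=Q_{V^c}(t-W^\circ)^{-1}Q_{V^c},\qquad\mathbf M(t)=\Phi^TR^\circ(t)\Phi,\qquad\mathcal N(t)=\mathbf M(t)^{-1}-\Theta .$$
By (6) and Lemma 2, $\theta\mathbf M(\theta\zeta)\to\mathfrak m(\zeta)I$ in probability, uniformly on a complex neighborhood of $1+q$. The derivatives converge too.

For real $t$ near $E_0$, the map $\psi\mapsto\Phi^T\psi$ identifies the eigenspace of $A^\circ$ at $t$ with $\ker\mathcal N(t)$. The derivative $\mathcal N'(t)$ is positive definite there. By the gap in Condition 2, exactly one eigenvalue of $\mathcal N(t)$ crosses zero. So w.h.p. $A^\circ$ has exactly one eigenvalue $\lambda^\circ$ within $c\theta$ of $E_0$, and $\lambda^\circ/E_0\to1$.

Let $\psi$ be its unit eigenvector. Taking residues in $\Phi^TQ_{V^c}(t-A^\circ)^{-1}Q_{V^c}\Phi=\mathcal N(t)^{-1}$ gives
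$$(v^T\psi)^2\to1/(\mathfrak m^{-1})'(1+q)=1-q. \tag{10}$$

### A.2 Proof of Theorem 1

We will construct a simple eigenvalue $\lambda$ of $A$ and an unnormalized eigenvector $\tilde v$ such that, for each deterministic unit vector $u$, w.h.p.
$$\|\tilde v-\psi\|\le n^{-c},\qquad|\lambda-\lambda^\circ|+|u^T(\tilde v-\psi)|\le n^{-1/2-c}. \tag{11}$$
Together with (10), this gives the first two claims. The third follows from (S), because $\lambda$ exhausts the limiting atom.

If $\gamma=\infty$, then $A=A^\circ$ w.h.p. and there is nothing to prove. Otherwise choose $\epsilon$ and $\alpha\in(0,1/2)$ with $\gamma(1-2\epsilon)^2>1-\alpha$. Then choose $\delta$ with $\alpha+3\delta<1/2$ and $\delta(1+\gamma)<1/2$.

Let $V^+=\{x:\deg x>D_0-1\}$. By (4), $\mathbb P(x\in V^+)=o(n^{\alpha-1})$, so $|V^+|\le n^\alpha$ w.h.p. The expected number of edges inside $V$ is at most $dn^{2\alpha-1}$, so w.h.p. there are none.

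**Step 1: the hubs attach independently.** Let $\mathcal F$ be generated by $V$, the graphs induced on $V$ and on $V^c$, and the hub degrees $k_x$. W.h.p. all $k_x$ lie in $[D/2,D^2]$. List the neighbors of each hub in random order.

Given $\mathcal F$, the lists have a density with respect to $\bigotimes_{x\in V}\pi_x^{\otimes k_x}$. It is proportional to the indicator that the lists are compatible with $\mathcal F$, times the product of $(1-h_{xy})^{-1}$ over the listed edges. This product is $1+o(1)$.

The lists are compatible whenever all listed vertices are distinct, lie outside $V$, and have at most $D_0-1$ neighbors in $V^c$. Under the product law this fails with probability at most $d^Cn^{2\alpha-1}$. So the two laws are at total variation distance $o(1)$, and we may compute with the product law.

**Step 2: there are no close resonances.** Let $R(t)$ be $(t-A^\circ)^{-1}$ with its $\psi$ component removed. For $|t-\lambda^\circ|\le1$ we have $\|R(t)\|\le C/\theta$. Write $R=R(\lambda^\circ)$.

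Take $\eta=n^{-1/2+\delta}$ and $z=\lambda^\circ+i\eta$. If $w\to0$ slowly enough, $z$ is w.h.p. admissible for $X=A^\circ$. Moreover $\|\theta R-\theta\operatorname{Re}G(z)\|\le C\eta^2$. By Lemma 3(a), we can apply Lemma 6 to $M=\theta R$. Its restriction on $\|Ma\|$ holds automatically here.

Let $a_x$ be the neighborhood vector of the hub $x$, and put $\Delta_x=|\lambda^\circ-a_x^TRa_x|$. Conditionally on any one of the neighbors, Lemma 6 gives
$$\mathbb P(\Delta_x\le\rho)\le d^C\rho\quad(\rho\ge\eta),\qquad\mathbb E\big[1/\max(\Delta_x,\eta)\big]\le n^{o(1)}.$$
The first bound and a union bound give $\min_x\Delta_x\ge n^{-\alpha-\delta}\ge\eta$ w.h.p.

For any vector $f$, we have $(a_x^Tf)^2\le k_x\sum_if_{y_i}^2$. Thus the second bound gives
$$\mathbb E\big[(a_x^Tf)^2/\max(\Delta_x,\eta)\big]\le n^{-1+o(1)}\|f\|^2.$$
Apply this once, or once for each of two distinct hubs, and use Markov's inequality. For each $\mathcal F$-measurable $f$ with $\|f\|\le1$, we obtain w.h.p.
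$$\sum_{x\in V}\frac{(a_x^Tf)^2+u_x^2}{\Delta_x}\le n^{\alpha-1+\delta},\qquad\sum_{x\ne x'}\frac{(a_x^TRa_{x'})^2}{\Delta_x\Delta_{x'}}\le n^{2\alpha-1+\delta}. \tag{12}$$
Here we also used $\mathbb E\|Q_Vu\|^2\le n^{\alpha-1}$ and $\|R\|_F^2\le n$.

**Step 3: the eigenvector.** Let $B$ have columns $a_x$ for $x\in V$. Put
$$b=B^T\psi,\qquad\mathcal M(t)=tI-B^TR(t)B,\qquad\Delta=\operatorname{diag}(\Delta_x).$$
For $|t-\lambda^\circ|\le n^{-1/2}$ we have $\|\mathcal M(t)-\mathcal M(\lambda^\circ)\|\le d^Cn^{-1/2}=o(\min_x\Delta_x)$. By (12), the matrix $\Delta^{-1/2}\mathcal M(t)\Delta^{-1/2}$ is therefore within $o(1)$ of a diagonal sign matrix. Its inverse has norm at most $2$, so
$$|b^T\mathcal M(t)^{-1}b|\le2n^{\alpha-1+\delta},\qquad\|\mathcal M(t)^{-1}b\|^2\le4n^{2\alpha-1+2\delta}.$$

By the intermediate value theorem, the equation $\lambda-\lambda^\circ=b^T\mathcal M(\lambda)^{-1}b$ has a solution with $|\lambda-\lambda^\circ|\le2n^{\alpha-1+\delta}$. Let $\xi=\mathcal M(\lambda)^{-1}b$, viewed as a vector supported on $V$. Direct substitution shows that
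$$\tilde v=\psi+R(\lambda)B\xi+\xi$$
satisfies $A\tilde v=\lambda\tilde v$. An eigenvector at $\lambda$ orthogonal to $\psi$ would give a null vector of $\mathcal M(\lambda)$, so $\lambda$ is simple.

The bound on $\|\xi\|$ proves the first part of (11). Finally,
$$u^T(\tilde v-\psi)=(B^TR(\lambda)u+Q_Vu)^T\mathcal M(\lambda)^{-1}b.$$
Replacing $R(\lambda)$ by $R$ costs at most $d^C|\lambda-\lambda^\circ|\|\xi\|$. What remains is $O(n^{\alpha-1+\delta})$, by the Cauchy–Schwarz inequality and (12) with $f=Ru$ and $f=\psi$. This proves (11). ∎

### A.3 Proof of Theorem 2

Take $X=A$. It suffices to treat intervals of length $N^{-1-2\delta}$ with $\delta$ small. We require $\gamma(1+\delta)<1/2-\delta$, and that $2\delta$ be smaller than the exponent $c$ in (5). The parameter $\epsilon$ is chosen in Step 3.

**Step 1: choice of scale.** Consider the grid of points $z=E+i\eta$ with $\eta=2^{-j}N^{-\delta}\ge N^{-1-\delta}/2$, $j\ge0$, and $E\in\eta\mathbb Z$. For each $\eta$ we have $\sum_E\eta^2\|G(z)v\|^2\le C$, because $\nu$ has mass one. There are $O(d^2\log d)$ values of $\eta$. By Markov's inequality, w.h.p. every grid point satisfies
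$$\eta^2\sum_x\mathbb E_x|(G(z)v)_x|^2\le d^3. \tag{13}$$

Suppose that an interval $J$ of length $N^{-1-2\delta}$ has $\nu(J)\ge c_*$, for a fixed $c_*>0$. By (S) we may assume that $J$ lies within $w\theta/2$ of $E_0$, where $w\to0$ slowly. We derive a contradiction on the high-probability event where (13) holds and the lemmas hold at all relevant grid points.

For each $j$, let $z_j$ be the grid point at level $j$ closest to the center of $J$, and put $\Gamma_j=\|G(z_j)\|_F^2/n$. By (5), $\Gamma_0\le C$. Also $\Gamma_{j+1}\le C\Gamma_j$. Stop at the first $j$ for which
$$\Gamma_j\ge\Lambda\quad\text{or}\quad\eta\le N^{-1-\delta}. \tag{14}$$
The resulting point $z$ is admissible, and $-\eta\operatorname{Im}v^TG(z)v\ge c_*/2$. From now on the graph, $z$ and the $g_y$ are fixed. Probabilities refer to a fresh row at a vertex $x$.

**Step 2: tilting.** Let $\beta=\beta_x$ solve $\sum_yh_{xy}g_ye^{\beta g_y}=\tau$. Then $0<\beta\le\frac32\log d$. Define
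$$\bar k=\sum_yh_{xy}e^{\beta g_y},\qquad\tilde\pi_y=\frac{h_{xy}e^{\beta g_y}}{\bar k},\qquad\varrho_x=\exp(\bar k-d_x-\beta\tau).$$
We have $\tau/\bar k\in\mathcal J$ and $cd^{-1/25}\le n\tilde\pi_y\le Cd^{1/25}$.

Let $k\le D^2$, let $y_1,\dots,y_k\ne x$ be distinct, and put $S=\sum_ig_{y_i}$. The probability that the neighbors of $x$, in random order, are $(y_1,\dots,y_k)$ equals
$$(1+o(1))\frac{e^{-d_x}}{k!}\prod_ih_{xy_i}=(1+o(1))\,\varrho_x\,e^{-\beta(S-\tau)}\,\frac{e^{-\bar k}\bar k^k}{k!}\prod_i\tilde\pi_{y_i}. \tag{15}$$

The number $\log\varrho_x$ is the minimum over $\beta$ of $\sum_yh_{xy}(e^{\beta g_y}-1)-\beta\tau$. For each small fixed $\kappa'$, Lemma 3(a) places this minimum between $-I_{d_x}(\tau/(1-\kappa'))-1$ and $-I_{d_x}(\tau/(1+\kappa'))+1$. Moreover $I_{d_x}(D)\sim I_d(D)$. This follows from Condition 3 if $q>0$, and from $d_x\asymp d$ if $q=0$. Hence, uniformly in $x$,
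$$\varrho_x=N^{-1+o(1)}. \tag{16}$$

On $\mathcal J$ we can write $e^{\beta g}=\int e^{isg}\chi(s)\,ds$ with $\int(1+|s|)|\chi(s)|\,ds\le d^3$. Lemma 5(a) with $m=15$ then shows that $\tilde\varphi(t)=\sum_y\tilde\pi_ye^{itg_y}$ has modulus at most $d^{-10}$ for $d^C\le|t|\le1/\eta$. This remains true if $\tilde\pi$ is conditioned to avoid any $Cnd^{-20}$ vertices. In either case, (3) and $\eta\ge N^{-2}$ give
$$\int_{|t|\le1/\eta}(1+|t|)\,|\tilde\varphi(t)|^k\,dt\le d^C\qquad(k\ge D/2). \tag{17}$$

**Step 3: resonances are frequent at this scale.** We claim that
$$\sum_x\varrho_x\ge n\eta\Lambda^{1-o(1)}. \tag{18}$$
In the second case of (14), this follows from (16). So assume $\|G\|_F^2\ge n\Lambda$.

Take $Z$ from Lemma 1(c), with $|Z|\le nN^{-4}$, and let $O=(V\cup Z)^c$. Then
$$(z-W_O)Q_OG=Q_O+Q_OAQ_{V\setminus Z}G+\big(H_OG+Q_OAQ_ZG\big).$$
The last bracket has rank at most $K+|Z|$. Also $\|(z-W_O)^{-1}\|\le1$ and $\|Q_OAQ_{V\setminus Z}\|\le D^2$. By (9),
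$$n\Lambda\le\|G\|_F^2\le Cn+d^CY/\eta^2, \tag{19}$$
where $Y=\sum_xY_x$ and
$$Y_x=\mathbf 1\{D_0<\deg x\le D^2\}\,\eta^2\|Ge_x\|^2=\mathbf 1\{D_0<\deg x\le D^2\}\,\eta|\operatorname{Im}G_{xx}| .$$
A move changes $Y$ by $O(p)$. Since $p^2\le n\eta^2$, Lemma 4 gives $Y\le2Y^*+Cn\eta^2$.

To bound $Y^*$, we estimate $\mathbb E_xY_x$ using (8), with an arbitrary nearby $G'$. Let $a$ be the fresh row and put $\Delta=\theta|z-a^TG'a|$. Call the neighbor list *clean* if
$$|\theta\operatorname{Re}G'_{y_iy_i}-g_{y_i}|\le\eta\ \text{ for all }i,\qquad|G'_{y_iy_j}|\le\eta\ \text{ for all }i\ne j.$$
By Lemma 3(a) and (7), each single condition fails under $\pi_x^{\otimes k}$ with probability at most $N^{-c_2}$, where $c_2<1$ does not depend on $\epsilon$. Choose $\epsilon=c_2/4$.

Let $\rho\in[\eta,1]$, and consider the event that $D_0<\deg x\le D^2$ and $\Delta\le\rho$.

- On a clean list the event implies $|S-\tau|\le\rho+d^C\eta\le2$. By (15), (17) and Esseen's concentration inequality, this part has probability at most $d^C\varrho_x\rho$.
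- On any other list, condition on the one or two offending entries and apply Lemma 6 to $M=\theta\operatorname{Re}G'$. Its norm restriction holds because $\theta\eta\|G'a\|^2\le\Delta\le\rho$. By (4) and (16), this part has probability at most $N^{-1+2\epsilon-c_2}d^C\rho\le\varrho_x\rho$.

When $\Delta\le1$, use $Y_x\le\eta\theta/\Delta$ and $\Delta\ge\eta$, and sum over dyadic $\rho$. This contributes at most $d^C\eta\varrho_x$ to $\mathbb E_xY_x$.

When $\Delta>1$, use $Y_x\le\eta^2\theta^2(1+\|G'a\|^2)$. This contributes at most $\eta^2d^C\Lambda^2\,\mathbb P(x\in V)\le\eta^2$.

Thus $Y^*\le n\eta^2+d^C\eta\sum_x\varrho_x$, and (19) yields (18).

**Step 4: resonances couple to the signal.** Call $x$ *good* if
$$|\theta G_{xx}-1|\le\kappa,\qquad\|Ge_x\|\le n^{1/10},\qquad|(Gv)_x|\le n^{-2/5}\|Gv\|.$$
All but $nN^{-c}$ vertices are good. By (16), the bound (18) remains true when the sum is restricted to good $x$.

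Fix a good $x$, and let $G'$ be the Green function with the edges at $x$ deleted. Then $\|G'v-Gv\|=o(1/\eta)$. So the real vector $f=-\sqrt n\,\eta\operatorname{Im}(G'v)$ satisfies $\|f\|^2\le n$ and $v^Tf\ge c\sqrt n$. Condition 2 gives $\sum_y|f_y|\ge cn$. Hence $|f_y|\ge c$ for at least $cn$ vertices.

Put $F=a^Tf$. By (8), the graph with the fresh row satisfies
$$|(Gv)_x|\ge\frac{|F|}{\sqrt n\,\eta\,|z-a^TG'a|}.$$
We will prove that
$$\mathbb E_x\frac{F^2}{|z-a^TG'a|^2}\ge\Lambda^{-o(1)}\frac{\varrho_x}\eta. \tag{20}$$
Summing over good $x$ and using (18), the left side of (13) is then at least $\Lambda^{1-o(1)}$. This exceeds $d^3$ and gives the contradiction.

*A test law for the row.* Let $\mathcal A_0$ be the set of $y\ne x$ with
$$|\theta\operatorname{Re}G'_{yy}-g_y|\le\eta,\qquad|\operatorname{Im}G'_{yy}|\le d^{20}\eta,\qquad|f_y|\le d^{10}.$$
By Lemma 3 and (7), it omits at most $Cnd^{-20}$ vertices. Let $\tilde\pi^0$ be $\tilde\pi$ conditioned on $\mathcal A_0$. Choose $\mathcal A_+\subset\mathcal A_0$ of size at least $cn$ on which $f$ has constant sign and $|f|\ge c$.

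We define a law $\mathbb Q$ on lists with independent entries, arranged in three groups. The first group has $k'$ entries with law $\tilde\pi^0$. The second has $k''$ entries uniform on $\mathcal A_+$. Let $S'$ and $F'$ be the sums of $g$ and of $f$ over these two groups.

If the $\tilde\pi^0$-mean of $f$ has modulus at least $d^{-1/5}$, take $k''=0$. Otherwise take $k''=\lfloor Dd^{-1/10}\rfloor$. Choose $k'$ so that $|\mathbb ES'-(\tau-2k_0)|\le2$. Then $k'=\bar k+O(Dd^{-1/10})$. In both cases, after replacing $f$ by $-f$ if necessary,
$$\bar F:=\mathbb EF'\ge cDd^{-1/5},\qquad\operatorname{var}F'\le CDd^{1/25}=o(\bar F^2),\qquad\operatorname{var}S'\le CD=o(k_0^2).$$

Let $\mathcal K(s)=\eta(1-\cos(s/\eta))/(\pi s^2)$ be the Fejér kernel. It is a probability density whose Fourier transform is supported in $[-1/\eta,1/\eta]$. Put
$$\Xi(s)=\mathbb E\big[(F'-\bar F/2)\,\mathcal K(S'-s)\big].$$
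By the variance bounds, the integral of $\Xi$ over $|s-\mathbb ES'|\le k_0/2$ is $(1/2+o(1))\bar F$, which exceeds $k_0$. So $\Xi(s_*)\ge1$ at some point $s_*$ of this interval. Fourier inversion and (17) give $|\Xi'|\le d^C$. Thus there is a fixed $m$ such that $\Xi\ge1/2$ on $[s_*-d^{-m},s_*+d^{-m}]$.

Apply Lemma 5(b) with this $m$, with $r=\tau-s_*$, and with $\mathcal A=\{y\in\mathcal A_0:|f_y|\le\log d\}$. The third group has one uniform entry from each of the resulting sets. Its sum of $f$ has modulus at most $4k_0\log d\le\bar F/2$. Let $S$ and $F$ now denote the sums over the whole list. Conditioning on the third group gives
$$\mathbb E_{\mathbb Q}[F\,\mathcal K(S-\tau)]\ge1/2.$$
By (17), $\mathbb E_{\mathbb Q}\,\mathcal K(S-\tau)\le d^C$, even conditionally on any two entries. The Cauchy–Schwarz inequality gives
$$\mathbb E_{\mathbb Q}[F^2\,\mathcal K(S-\tau)]\ge d^{-C}. \tag{21}$$

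*Return to the true law.* We have $|F|\le d^C$ under $\mathbb Q$. Lists with $|S-\tau|>1$ therefore contribute at most $d^C\eta$ to (21). By (7), a given pair of entries has $y_i=y_j$ or $|G'_{y_iy_j}|>\eta$ with probability at most $n^{-\delta+o(1)}$. By the conditional bound above, lists containing such a pair contribute at most $n^{-\delta+o(1)}$. So (21) still holds after both kinds of lists are discarded.

On the remaining lists, $|z-a^TG'a|\le|S-\tau|+d^C\eta$. Therefore
$$|z-a^TG'a|^{-2}\ge d^{-C}\,\mathcal K(S-\tau)/\eta .$$
The density of $\mathbb Q$ with respect to $\tilde\pi^{\otimes k}$ is at most $d^{\,CDd^{-1/10}}=\Lambda^{o(1)}$, where $k$ is the length of the list. Since $k=\bar k+O(Dd^{-1/10})$, the Poisson factor in (15) is $\Lambda^{-o(1)}$. Also $e^{-\beta(S-\tau)}\ge d^{-2}$. By (15), the true law dominates $\Lambda^{-o(1)}\varrho_x\mathbb Q$ on these lists. Now (21) gives (20). ∎

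### A.4 Proof of Theorem 3

Include $u$ among the columns of $\Phi$, with a zero entry of $\Theta$ if $\theta'=0$. Put $\sigma=\sqrt{d/n}$. Let $\mathcal E$ be the event that $\|W^\circ\|\le(1-c)\theta$, that $|V^+|\le nd^{-10}$, and that every vertex has at most $d$ neighbors in $V$. By (4), (6) and Lemma 1, $\mathbb P(\mathcal E^c)=O(n^{-L})$ for every $L$.

Let $\bar{\mathbf M}(t)=\mathbb E[\mathbf 1_{\mathcal E}\mathbf M(t)]$ and $\bar{\mathcal N}=\bar{\mathbf M}^{-1}-\Theta$. As in Section A.1, $\bar{\mathcal N}$ is singular at a point $t_n=(1+o(1))\theta$, with null vector $\bar{\mathbf c}=e_1+o(1)$. Normalize $\bar{\mathbf c}_1=1$, and let $r_n$ be its coordinate corresponding to $u$.

Write $R=R^\circ(t_n)$. On $\mathcal E$, its eigenvalues on $\mathbb R^{V^c}$ lie in $[c/\theta,C/\theta]$. For columns $f,f'$ of $\Phi$, put $\phi=\theta Rf$ and $\phi'=\theta Rf'$. By Lemma 2, $\|\phi-f\|\to0$ in probability.

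**Step 1: delocalization.** We show that
$$\mathbb E\big[\mathbf 1_{\mathcal E}\|\phi\|_8^8\big]\le Cn^{-3}. \tag{22}$$
For $x\notin V$, define $\phi^{(x)}$ like $\phi$, with $x$ also deleted. Then
$$\phi_x=R_{xx}\Big(\theta f_x+\sum_yW_{xy}\phi_y^{(x)}\Big),\qquad\phi^{(x)}=\phi-Re_x\phi_x/R_{xx}.$$
The second identity gives $\|\phi^{(x)}\|_8\le C\|\phi\|_8$ on $\mathcal E$.

Condition on $V$ and on all edges except those between $x$ and $V^c$. This determines $\phi^{(x)}$. Call $y\in V^c$ *saturated* if it already has more than $D_0-1$ edges. We may restrict to conditionings compatible with $\mathcal E$. Then $\|\phi^{(x)}\|\le C$, and at most $nd^{-10}$ vertices are saturated.

Edges from $x$ to saturated vertices are absent, so these vertices contribute $O(n^{-1/2})$ to the sum. The other edges are independent Bernoulli variables conditioned on $\deg x\le D_0$, an event of probability at least $1/2$. Rosenthal's inequality gives
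$$\mathbb E[\mathbf 1_{\mathcal E}\phi_x^8]\le Cn^{-4}+\frac{Cd}{n\theta^8}\Big(\mathbb E[\mathbf 1_{\mathcal E}\|\phi\|_8^8]+\mathbb P(\mathcal E^c)\Big).$$
Summing over $x$ proves (22), because $d/\theta^8\to0$.

**Step 2: linearization.** Let $Y=\mathbf 1_{\mathcal E}\,\theta^2f^TRf'-f^TAf'$, and put $\xi_x=|\phi_x|+|\phi'_x|+n^{-1/2}$. Consider adding an absent edge $xy$, with both graphs in $\mathcal E$.

If $x,y\notin V^+$, then $V$ is unchanged. By the resolvent identity, $Y$ changes by
$$(\phi_x\phi'_y-f_xf'_y)+(\phi_y\phi'_x-f_yf'_x)+O\big((\xi_x^2+\xi_y^2)/\theta\big).$$
Otherwise the new trimmed matrix is obtained from the old one by deleting a subset of $\{x,y\}$. By the Schur complement formula, $Y$ changes by $O(\theta(\xi_x^2+\xi_y^2))$. If either graph is outside $\mathcal E$, the change is $O(\theta)$.

The Efron–Stein inequality therefore gives
$$\operatorname{var}Y\le C\sigma^2\,\mathbb E\,\mathbf 1_{\mathcal E}\Big[\|\phi\phi'^T-ff'^T\|_F^2+\Big(\frac n{\theta^2}+\theta^2|V^+|\Big)\sum_x\xi_x^4+n\theta^2\sum_{x\in V^+}\xi_x^4\Big]+C\theta^2n^2\,\mathbb P(\mathcal E^c).$$
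By (22) and the Cauchy–Schwarz inequality, the two sums have expectations $O(1/n)$ and $O(d^{-5}/n)$ on $\mathcal E$. Hence $\operatorname{var}Y=o(\sigma^2)$.

Since $\|\mathbb EW\|=o(\sigma)$, it follows that $\theta^2\mathbf M(t_n)=\theta^2\bar{\mathbf M}(t_n)+\Phi^TW\Phi+o_P(\sigma)$. Invert this relation and use $\mathcal N'=I+o_P(1)$ to get
$$\mathcal N(\lambda^\circ)=\bar{\mathcal N}(t_n)-\Phi^TW\Phi+(\lambda^\circ-t_n)(I+o_P(1))+o_P(\sigma). \tag{23}$$

**Step 3: conclusion.** The vector $\mathbf c=\Phi^T\psi/(v^T\psi)=e_1+o_P(1)$ lies in the kernel of $\mathcal N(\lambda^\circ)$. Multiplying (23) by $\bar{\mathbf c}^T$ on the left and by $\mathbf c$ on the right gives
$$\lambda^\circ-t_n=v^TWv+o_P(\sigma).$$

Next apply (23) to $\mathbf c$ and drop the first row. Let $\perp$ denote the coordinates other than the first. We obtain
$$\bar{\mathcal N}_{\perp\perp}(\mathbf c-\bar{\mathbf c})_\perp=\Phi_\perp^TWv+o_P(\sigma),\qquad\bar{\mathcal N}_{\perp\perp}^{-1}=(\theta I-\Theta_\perp)^{-1}+o(1/\theta).$$
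This gives the second expansion with $\psi$ in place of $\hat v$.

Both expansions pass to $(\lambda,\hat v)$ by (11) when $\gamma<\infty$, and because $A=A^\circ$ w.h.p. when $\gamma=\infty$. Finally, $v^TWv$ and $u^TWv$ are sums of independent terms of size $O(1/n)$. They have mean $o(\sigma)$ and variance of order $\sigma^2$ by Condition 1. Lyapunov's theorem applies. ∎

## Appendix B. Proofs of technical lemmas

### B.1 Proof of Lemma 1

**(a)** Let $\bar W=A-\mathbb EA$, so that $\|\bar W-W\|=o(1)$. We use two results of Benaych-Georges, Bordenave and Knowles (2020) about the non-backtracking matrix $\mathsf B$ of $\bar W$.

- By their Theorem 2.5, the spectral radius of $\mathsf B$ exceeds $(1+\varepsilon)\sqrt d$ with probability at most $Cn^{3-c\mathsf q\log(1+\varepsilon)}$, where $\mathsf q=\min(\sqrt d,n^{1/11})$.
- By their Lemma 4.1, a real $t$ with $|t|>1$ is an eigenvalue of $\mathsf B$ exactly when the matrix $L(t)$ is singular, where
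$$L(t)_{xx}=1+\sum_y\frac{\bar W_{xy}^2}{t^2-\bar W_{xy}^2},\qquad L(t)_{xy}=-\frac{t\bar W_{xy}}{t^2-\bar W_{xy}^2}\quad(x\ne y).$$

Since $L(t)\to I$ as $|t|\to\infty$, the matrix $L(t)$ is positive definite at $t=\pm\sqrt{d+s\theta^2}$ with the stated probability. For $x\notin U_s$ we have $\sum_y\bar W_{xy}^2\le(1+o(1))t^2$. So on $U_s^c$ the diagonal of $L(t)$ is at most $2+o(1)$. By the row-sum bound, its off-diagonal part there is within $o(1)$ of $-\bar W/t$ in norm. Positivity for both signs of $t$ proves (a).

**(b)** If $j$ given vertices lie in $U_s$, with $j$ fixed, then each has at least $d+s\theta^2/2$ edges leaving that set. These events are independent, so by (4) the probability is at most $N^{-js^2/4}$. Hence $\mathbb E|U_s|^j\le C_j(1+nN^{-s^2/4})^j$. Choose $c\le s^2/8$ with $N^{2c}\le n$, and apply Markov's inequality with $j$ large.

**(c)** Fix $s$ small and $\ell$ large in terms of $\epsilon$, and then fix $M$ large. Put $x$ in $Z$ if one of the following holds:

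- $\deg x>D^2$;
- the ball of radius $\ell+2$ about $x$ contains at least $M$ vertices of $U_s$;
- that ball has at least $M$ edges beyond a spanning tree.

The first event has probability $O(N^{-L})$ by Bennett's inequality. The second requires a tree rooted at $x$, with at most $M(\ell+2)$ edges, that contains $M$ vertices of $U_s$. As in (b), its probability is at most $C(d^{\ell+2}N^{-s^2/4})^M$. The third requires a connected subgraph of bounded size with $M$ excess edges, and has probability at most $d^Cn^{-M}$. So $\mathbb E|Z|=O(nN^{-L})$ when $M$ is large.

Let $O=(U_s\cup Z)^c$, $P=U_s\setminus(V\cup Z)$ and $\mu=(1-s)E_0$. By (a), $\|W_O\|\le(1-c)\mu$, with $c$ independent of small $s$. By the Schur complement criterion, it suffices to show
$$\|W_{PP}\|+\|W_{PO}(\mu\mp W_O)^{-1}W_{OP}\|<\mu. \tag{24}$$

Expand the inverse as a geometric series up to order $\ell$. In these finitely many terms we may replace $W$ by $A$, at a cost of $d^CN^{-c}$. Indeed, the range of $A_O^jA_{OP}$ is supported on at most $d^C|U_s|$ vertices, and $\|HQ_S\|\le Cd\sqrt{|S|/n}$ for every set $S$.

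We have $\|A_{PP}\|=O(1)$. A row sum of $A_{PO}A_O^jA_{OP}$ counts walks of length $j+2$ from $x\in P$ to $P$ whose interior vertices lie in $O$. Lift these walks to the universal covering tree.

Since $x\notin Z$, there are $O(1)$ possible endpoints of the lift. A lift that is not closed takes at most $(j+1)/2$ steps away from its endpoint, so there are $O(D^{(j+1)/2})$ such lifts. Closed lifts require $j=2i$, and there are at most $D_0\,\mathrm{Cat}_i\,(d+s\theta^2)^i$ of them, where $\mathrm{Cat}_i$ is the Catalan number.

The case $j=0$ gives $\|W_{PO}\|^2\le D+O(1)$, which controls the tail of the series. The left side of (24) is therefore at most
$$D_0\sum_{i\ge0}\mathrm{Cat}_i\frac{(d+s\theta^2)^i}{\mu^{2i+1}}+C(1-c)^\ell\theta+O(1).$$
The sum is the smaller root $y$ of $y^{-1}+(d+s\theta^2)y=\mu$, and so equals $(1+O(s))/\theta$. Since $D_0/\theta=E_0-\epsilon\theta$, (24) holds for $s$ small and $\ell$ large. ∎

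### B.2 Proof of Lemma 2

We may replace $W$ by $\bar W$ and prove convergence of moments. Lemma 4 of Fan et al. (2022) gives $u^T(\bar W^j-\mathbb E\bar W^j)u=O_P(d^{(j-1)/2})$ for fixed $j$.

Only walks that use every edge at least twice contribute to $\mathbb E\bar W^j$. Those with at most $(j-1)/2$ distinct edges, or containing a cycle, form a matrix with absolute row sums $O(d^{(j-1)/2})$. The others traverse a tree twice and are closed. By Conditions 1 and 3, for even $j$ they contribute $\mathrm{Cat}_{j/2}\,d^{j/2}+o(\theta^j)$ to each diagonal entry. This proves the first claim.

For the trimmed matrix we may assume $1/2<\gamma<\infty$ and (6). Let $\mathcal B$ be the set of vertices within distance $j$ of $V$. By (4), $\mathbb E\|Q_{\mathcal B}u\|^2\le d^CN^{-c}$. Since $\|(\mathbb EA)f\|_\infty\le Cd\|f\|/\sqrt n$ for every $f$, expanding $\bar W^i$ for $i\le j$ gives, w.h.p.,
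$$\|Q_V\bar W^iu\|\le d^C\big(\|Q_{\mathcal B}u\|+\sqrt{|V|/n}\big)\le N^{-c}.$$
So inserting the projections $Q_{V^c}$ changes the $j$th moment by $o_P(1)$. ∎

### B.3 Proof of Lemma 3

**(a)** Fix $s$ small and $\ell$ large. With probability $1-N^{-c}$, the ball of radius $\ell$ about $y$ is a tree whose degrees all lie in $[d-s\theta^2,d+s\theta^2]$. For the upper deviations we use (4). For the lower ones we use Chernoff's bound, Condition 3 and $\log N\le\theta^4/(2d)$. So w.h.p. all but $nN^{-c}$ vertices have such a ball.

For these $y$, counting closed walks shows that the first $\ell$ moments of the spectral measure of $X/\theta$ at $e_y$ are within $O_\ell(s)+o(1)$ of those of $\sigma_q$. This measure is thus as close to $\sigma_q$ as we wish in the weak topology.

Split the spectral integral for $\theta G_{yy}$ with a continuous cutoff. The cutoff equals one on eigenvalues of modulus at most $(1-c_1)E_0$ and vanishes beyond $(1-c_1/2)E_0$. The inner part is within $\kappa'/2$ of $\mathfrak m(1+q)=1$. By (5) and the Cauchy–Schwarz inequality, the moduli of the outer parts sum over $y$ to at most $\theta(nN^{-c})^{1/2}\|G\|_F\le nN^{-c'}$. Markov's inequality finishes the proof.

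**(b)** Let $r=\lfloor s_0^2\log N/(10\log d)\rfloor$, and let $\mathcal B$ be the set of vertices within distance $r$ of $U$. Counting paths and using (4) gives $\mathbb E|\mathcal B|\le n(r+1)d^rN^{-s_0^2/4}$. So $|\mathcal B|\le nN^{-c}$ w.h.p.

Walks of length at most $r$ that start outside $\mathcal B$ avoid $U$. Hence
$$Q_{\mathcal B^c}G=Q_{\mathcal B^c}\Big(\sum_{j<r}z^{-j-1}A_{U^c}^j+z^{-r}A_{U^c}^rG\Big).$$
The matrix $A_{U^c}$ has at most $K$ eigenvalues of modulus above $(1-c_1)E_0$. Setting them to zero changes the right side by a matrix of rank at most $K$. By (9),
$$\|Q_{\mathcal B^c}G\|_F^2\le Cn+2(1-c)^{2r}n\Lambda^2+K/\eta^2\le Cn,$$
because $r\ge cD/\log d$. Finally, $|\operatorname{Im}G_{yy}|=\eta\|Ge_y\|^2$. ∎

### B.4 Proof of Lemma 4

Fix an integer $b$. Let $\mathcal E_0$ be the set of graphs with $Y^*\le b$ and maximal degree at most $p$. For $j\le p$, let $\mathcal E_j$ be the set of graphs within $j$ moves of $\mathcal E_0$ that have maximal degree at most $p+j$. On each $\mathcal E_j$ we have $\sum_x\mathbb E_xY_x\le b$. Put
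$$F_j=(Y+j\ell)^{p-j}\mathbf 1_{\mathcal E_j},\qquad F_j^-=(Y+j\ell)^{p-j-1}\mathbf 1_{\mathcal E_j}.$$

Let $j<p$, and let $A'$ be $A$ with the edges at $x$ resampled. The new degree of $x$ is independent of $A$, and it is at most $p$ with probability at least $1-n^{-2}$. In that case $F_j^-(A)\le F_{j+1}(A')$. Since $(A,A')$ is exchangeable,
$$(1-n^{-2})\,\mathbb E[Y_xF_j^-]\le\mathbb E[Y_x(A)F_{j+1}(A')]=\mathbb E[(\mathbb E_xY_x)F_{j+1}].$$
Sum over $x$ and add $j\ell\,\mathbb EF_j^-\le p\ell\,\mathbb EF_{j+1}$. This gives $(1-n^{-2})\,\mathbb EF_j\le(b+p\ell)\,\mathbb EF_{j+1}$, and hence $\mathbb EF_0\le2(b+p\ell)^p$.

By Markov's inequality, the event that $\mathcal E_0$ holds and $Y>(1+p^{-1/2})(b+p\ell)$ has probability at most $2e^{-\sqrt p/2}$. Take a union bound over $b\le Cn+1$. The maximal degree exceeds $p$ with probability at most $ne^{-p}$. ∎

### B.5 Proof of Lemma 5

**Step 1: the recursion.** Let $T(S)=\theta^2/(\tau-S)$ on the interval where this value lies in $\mathcal J$, and extend $T$ continuously by constants. Call a count $k$ *typical* for $x$ if $|k-d_x|\le\kappa^2d_x$. If $S$ is a sum of a typical number of elements of $\mathcal J$, then
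$$|\tau-S-\theta^2|\le\big(q(\kappa+2\kappa^2)+o(1)\big)\theta^2.$$
By the choice of $\kappa$, such an $S$ lies in the interior of that interval. There $T'=T^2/\theta^2$.

For a vertex $o$, let $\mu_o$ be the law of $g_y$ with $y\sim\pi_o$. Define a random tree of depth $j$ as follows. The root has a type drawn from $\pi_o$. The children of a vertex of type $x$ have types forming a Poisson process with intensity $(h_{xy})_y$. A leaf of type $y$ at depth $j$ has value $g_y$. Every other vertex has value $T$ of the sum of its children's values. Let $\mu_o^{[j]}$ be the law of the root value.

For $|b|\le1$, put
$$\varphi_{t,b}(g)=\frac{t(g-1)}{1-b(g-1)}.$$
We claim that w.h.p., for all admissible $z$, all $o$, $|t|\le2/\eta$ and $|b|\le1$,
$$\Big|\int e^{i\varphi_{t,b}}\,d(\mu_o-\mu_o^{[1]})\Big|\le e^{-cd}. \tag{25}$$

Let $\chi$ be one of the four functions $(1\pm\cos\varphi_{t,b})/2$ and $(1\pm\sin\varphi_{t,b})/2$. It is $C/\eta$-Lipschitz. Apply Lemma 4 to $Y_x=n\pi_{ox}\chi(g_x)$.

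A move changes $O(p)$ degrees, so it changes $X$ by a matrix of rank $O(p)$, also when $X=A^\circ$. We can thus take $\ell=C\theta p/\eta^2$, and $p\ell\le n^{1-\delta+o(1)}$. Both sides of the bound in Lemma 4 are $n^C$-Lipschitz in $(z,t,b)$. A net argument makes the bound simultaneous in all parameters.

It remains to compute $\mathbb E_x\chi(g_x)$ at a graph within $p$ moves of $A$. Delete the edges at $x$, form the matrix $X$ of the resulting graph, and let $G'$ be its Green function, which is nearby. Let $a$ be the fresh row, and put $S=\sum_ya_yg_y$, using the $g_y$ of the original graph. By (7), Lemma 1(b), Lemma 3(a) and Markov's inequality, the following hold outside an event of probability $e^{-cd}$:

- the degree of $x$ is typical;
- $a$ avoids all vertices of degree above $D_0-1$, so the set of hubs is unchanged and (8) applies;
- $|\theta\operatorname{Re}(a^TG'a)-S|\le N^{-c}\eta$;
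- $\operatorname{Im}(z-a^TG'a)\le N^{\delta/4}\eta$.

The imaginary part enters $\operatorname{Re}G_{xx}$ only through its square, which is at most $N^{-\delta/2}\eta$. So the new value of $g_x$ is $T(S)+O(N^{-c}\eta)$. The row is within total variation distance $O(d^2/n)$ of the Poisson process. Hence
$$Y^*\le n\int\chi\,d\mu_o^{[1]}+ne^{-cd}.$$
Using all four choices of $\chi$ gives (25).

A $1$-Lipschitz function on $\mathcal J$ is within $C/M$ of a trigonometric polynomial of degree $M$ with bounded nonconstant coefficients. Take $M=e^{c'd}$ with $c'$ small, and $b=0$ in (25). This bounds the Wasserstein distance $\mathcal W_1(\mu_o,\mu_o^{[1]})$ by $e^{-cd}$. Each further step of the recursion multiplies the maximum of such distances by at most $d\operatorname{Lip}(T)\le2$. Thus, for fixed $j$,
$$\max_o\mathcal W_1(\mu_o,\mu_o^{[j]})\le C_je^{-cd}. \tag{26}$$

In a tree of fixed depth, with probability $1-e^{-cd}$ all offspring counts are typical with a margin of $cd$ to spare. On that event, adding one leaf at depth $j$ raises the root value by an amount of order $\theta^{-2j}$.

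**Step 2: decay at a moderate frequency.** Put $\omega(t)=\sup_{o,|b|\le1}|\int e^{i\varphi_{t,b}}d\mu_o|$. Let $l=m+25$ and $j=3l$. We show that
$$\omega(t)\le d^{-m-1}\qquad\text{for }\theta^{2j-4}\le|t|\le\theta^{2j-1}. \tag{27}$$
By (26), we may work with $\mu_o^{[j]}$.

Given the tree to depth $j-1$, the leaves form a Poisson process with total intensity of order $d^j$. Split off, by thinning, an independent process of *extra* leaves with total intensity $d^9$. Condition on everything else. An extra leaf, added alone, changes the phase by an amount $\zeta$ with $c\theta^{-4}\le|\zeta|\le C/\theta$.

Outside an event of probability $Cd^{18-l}$, there are at most $2d^9$ extra leaves and they have distinct ancestors at depth $l$. Each then changes the value of its ancestor by $O(\theta^{-2(j-l)})$. As a function of the values at depth $l$, the phase has second partial derivatives of size $O(|t|)$. The total change of phase is therefore the sum of the individual $\zeta$'s, up to an error
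$$C|t|\,d^{18}\theta^{-4(j-l)}\le Cd^{18-l}.$$
By the exponential formula for Poisson processes, $|\mathbb E\exp(i\sum\zeta)|\le\exp(-cd^9\theta^{-8})\le e^{-cd}$. This proves (27).

**Step 3: all higher frequencies.** In $\mu_o^{[1]}$, condition on the root type $x$, on a typical number of children, and on all children but one. The remaining child has value $g\sim\mu_x$. The root value is
$$\frac{a}{1-a\theta^{-2}(g-1)}$$
for some $a\in\mathcal J$. Composing with $\varphi_{t,b}$ gives a constant plus $\varphi_{t',b'}(g)$, where
$$t'=\frac{ta^2\theta^{-2}}{(1-b(a-1))^2},\qquad b'=\frac{ba^2\theta^{-2}}{1-b(a-1)}+a\theta^{-2}.$$
Thus $|b'|\le1$ and $\frac12\theta^{-2}\le t'/t\le2\theta^{-2}$. By (25), $\omega(t)\le\sup_{t'}\omega(t')+e^{-cd}$, with the supremum over this range.

Start from any $t$ with $\theta^{2j-1}<|t|\le2/\eta$ and iterate. The frequencies cannot jump over the window in (27), whose endpoints have ratio $\theta^3$. They reach it in $O(\log N)\le d^3$ steps. So $\omega(t)\le d^{-m-1}+d^3e^{-cd}\le d^{-m}$. Taking $b=0$ proves (a).

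**Step 4: prescribed sums.** Cut $\mathcal J$ into bins of length $\ell_0=d^{-2m-5}$. Call a bin *heavy* if it contains $g_y$ for at least $n\ell_0^2$ vertices $y\in\mathcal A$. Let $\mathcal S$ be the set of midpoints of heavy bins. The other bins have $\mu_o$-mass $o(1)$. By (26), the root value of a tree of fixed depth $j$ is within $2\ell_0$ of $\mathcal S$ with probability $1-o(1)$.

Add $k$ independent leaves drawn from the normalized leaf intensity, where $k=1$ or $k=\lfloor d^{2/5}\rfloor$. This changes the law of the tree by $O(k/\sqrt d)=o(1)$ in total variation, and it raises the root value by an amount of order $k\theta^{-2j}$. With positive probability both root values are within $2\ell_0$ of $\mathcal S$. Hence $\mathcal S-\mathcal S$ contains positive numbers
$$a_{2j-1}\asymp d^{2/5}\theta^{-2j},\qquad a_{2j}\asymp\theta^{-2j}\qquad(1\le j\le m+1).$$
The ratios $2/a_1$ and $a_i/a_{i+1}$ are all at most an integer $k_1=O(Dd^{-2/5})=o(k_0)$.

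For each $i$, take $k_1$ copies of the lower element of a pair in $\mathcal S$ with difference $a_i$. Add further elements of $\mathcal S$ until the total lies in $[r-2,r]$. Then, for $i=1,2,\dots$ in turn, switch as many copies as possible to the upper element without exceeding $r$. The final deficit is at most $a_{2m+2}=O(d^{-m-1})$.

We have used at most $4k_0$ elements. For each, take the set of $y\in\mathcal A$ with $g_y$ in its bin. Replacing midpoints by these values costs at most $4k_0\ell_0$. This proves (b). ∎

### B.6 Proof of Lemma 6

Let $m_0=\lceil3/\delta\rceil$. Split the indices $3,\dots,k$ into $m_0$ groups, each of size at least $D/(4m_0)$. For a group $P$, write $a_P=\sum_{i\in P}e_{y_i}$. Call $P$ *quiet* if
$$\|Ma_P\|\le n^{\delta/2}\qquad\text{and}\qquad\Big|\sum_{i\ne i'\in P}M_{y_iy_{i'}}\Big|\le\eta .$$
These two quantities have expectations at most $n^{o(1)}$ and $n^{-1/2+o(1)}$. So the groups fail to be quiet independently, each with probability at most $n^{-\delta/3}$. They all fail with probability at most $1/n\le\rho$.

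Fix a group $P$, condition on all entries outside it, and put $a'=a-a_P$. Suppose that $P$ is quiet and the event in the lemma occurs. Then $\|Ma'\|\le2n^{\delta/2}\rho/\eta$, which is a condition on $a'$ alone. Moreover
$$\Big|\sum_{i\in P}\big(M_{y_iy_i}+2(Ma')_{y_i}\big)-(r-a'^TMa')\Big|\le2\rho. \tag{28}$$

The summands are independent and identically distributed. For $|t|\le1/\rho$, their characteristic function differs from $\sum_y\pi_{xy}e^{itg_y}$ by at most
$$CN^{-c}+C|t|\,\|Ma'\|/\sqrt n\le CN^{-c}+Cn^{-\delta/2}.$$
Apply Lemma 5(a) with $m=20m_0$. By Esseen's concentration inequality, (28) has conditional probability at most
$$d^C\rho+C(2d^{-m})^{D/(4m_0)}.$$
By (3), the second term is at most $N^{-2}\le\rho$. Summing over the $m_0$ groups completes the proof. ∎
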